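\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\Ber}{\mathrm{Ber}}

\begin{document}

\title[Conditioning a diffusion on its total local time]{A short proof of the
SDE for a diffusion conditioned on its total local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}etin showed that a transient one-dimensional diffusion, started at $y$ and
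conditioned on $[L^y_\infty=a]$, is the unique weak solution of a stochastic
differential equation whose drift switches when the local time reaches $a$. We
give a short proof under the same hypotheses. A solution is obtained by
discarding an initial piece of the unconditioned path. Uniqueness holds because
both drifts are decreasing in natural scale and time, so that every solution is
the same Borel function of a Brownian motion and of the parameters. The
disintegration formula, the conditional law and the path decomposition are read
off from this function.
\end{abstract}
\maketitle

\section{Introduction}
When a diffusion is conditioned on an event of probability zero, a formal
$h$-transform usually suggests the drift of the resulting process. It is harder
to show that the equation with this drift is well posed and that its solution has
the intended law, since the drift tends to be singular at the very points that
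matter for the conditioning.

This note concerns a transient one-dimensional diffusion $X$, started at $y$, and
the event $[L^y_\infty=a]$, where $L^y$ is the local time at $y$. The stochastic
differential equation (SDE) of the conditioned process was found by \c{C}etin
\cite{Cetin}. Its solution is pulled towards $y$ until the local time reaches
$a$. From then on it is pushed away from $y$ like a $3$-dimensional Bessel
process, on a side chosen by a coin toss $\theta$. The main theorem of that
paper, \cite[Theorem 5.1]{Cetin}, asserts weak existence and uniqueness for fixed
and for random $a$, measurability in $a$, a disintegration formula, and the
identity $L^y_\infty=a$. The identification of the conditional law and a path
decomposition follow it as Corollary 5.2 and Theorem 5.2.

The original proof builds the two regimes separately. The first uses the
recurrent transforms of \cite{Crt} and a change of measure. The second uses an
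extension of the Engelbert--Schmidt theory to entrance boundaries, which in turn
needs Feller's classification and a criterion for the finiteness of integral
functionals. An enlargement theorem from \cite{MY} and a separate independence
result then connect the construction with $X$. We prove all the statements listed
above without these ingredients, by means of two observations.
\begin{itemize}
\item \emph{A solution is already contained in the path of $X$.} Once
$L^y_\infty$ and the limit of $X$ are revealed at time $0$, the process $X$
solves the equation with parameter $L^y_\infty$. Starting it at the moment when
$a$ units of local time remain gives a solution with parameter $a$, for every $a$
and not just almost every $a$.
\item \emph{Uniqueness is a deterministic fact.} In natural scale and time the
drift is a decreasing function of the position in each regime. The distance
between two paths driven by the same noise therefore cannot grow, even at the
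singularity. This gives a single Borel map that produces all solutions, and the
remaining claims reduce to Fubini's theorem.
\end{itemize}
The general entrance boundary theorem and the time reversal result of
\cite{Cetin} are separate statements, which we neither use nor reprove.

The individual techniques are classical. The enlargement formula of Section
\ref{s:step1} is essentially \cite[Corollary 5.1]{Cetin}, where it serves to
identify a solution constructed beforehand. We derive it directly from
martingales of Az\'ema--Yor type \cite{AY}, following Yor's method as presented
in \cite{MY} and as applied to the overall maximum by Nikeghbali and Yor
\cite[Section 3]{NY}. Passing to natural scale and time is the method of
Engelbert and Schmidt (see \cite[Section 5.5]{KS}). The monotonicity argument and
the vanishing of local time at a singularity are familiar from the Bessel
equation \cite{McKean,Cherny,CE}, and representing all solutions by one
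measurable map is an idea of Yamada and Watanabe \cite{YW} and Kallenberg
\cite{Kal}. Our contribution is the shift construction, together with the use of
one such map across both regimes and all values of $a$.

Decompositions at a last passage time go back to Williams \cite{W}, and can also
be reached by excursion theory \cite{SVY}. Related laws arise from penalisation
by local time \cite{PYY}, and Mazzolo and Monthus \cite{MM} compute conditioned
drifts when the diffusion coefficient is constant.

Section \ref{s:prelim} sets up the equation. Sections \ref{s:step1} and
\ref{s:step2} prove the two observations, Section \ref{s:main} deduces the main
results, and Section \ref{s:ex} contains two examples.

\section{Preliminaries and a plan for the proof}\label{s:prelim}
Fix $-\infty\le l<y<r\le\infty$ and Borel functions $\sigma,b$ on $(l,r)$. The
following hypotheses are the Engelbert--Schmidt conditions and transience, as in
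\cite{Cetin}.

\begin{assumption}\label{a:X}
We have $\sigma>0$, and $(1+|b|)/\sigma^2$ is locally integrable on $(l,r)$. The
scale function $s$, an increasing function with
$s'(x)=s'(y)\exp(-2\int_y^x b/\sigma^2)$, has a finite limit at one or both of
the endpoints.
\end{assumption}

Let $\cC$ be the set of continuous paths $x:\bbR_+\to[l,r]$ that start at $y$ and
are constant from $\zeta=\inf\{t:x_t\in\{l,r\}\}$ onwards. It is a Borel subset
of the Polish space $C(\bbR_+,[l,r])$. The equation
\begin{equation}\label{e:X}
X_t=y+\int_0^t\sigma(X_v)\,dB_v+\int_0^t b(X_v)\,dv,\qquad t<\zeta,
\end{equation}
has a weak solution with paths in $\cC$, whose law $P^y$ is unique. Moreover,
$X_t$ converges a.s.\ to an endpoint $X_\infty$ at which $s$ is finite
\cite[Theorem 5.5.15 and Proposition 5.5.22]{KS}. Filtrations are always taken
with their usual augmentation.

With $1/\infty=0$, put
\[
p=\frac1{s(r)-s(y)},\qquad q=\frac1{s(y)-s(l)},\qquad
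\lambda=\frac{s'(y)(p+q)}2,\qquad \rho=\frac p{p+q},
\]
and $h(z)=1-pz^+-qz^-$. Write $h'=q\chf_{(-\infty,0]}-p\chf_{(0,\infty)}$ for the
left derivative. On $(-1/q,1/p)$, which is the range of $s-s(y)$, the function
$h$ is positive and concave. Hence
\begin{equation}\label{e:mono}
h'/h\ \text{ is nonincreasing on }(-1/q,1/p).
\end{equation}
The potential density used in \cite{Cetin} is $u(x,y)=h(s(x)-s(y))/(p+q)$, and
the reader may take this as its definition. In particular
$\lambda=s'(y)/(2u(y,y))$. We write $u_x$ for the left derivative in $x$.

Let $\eta=s'\sigma$ on $(l,r)$ and $\eta=0$ at the endpoints. To a path $x\in\cC$
we attach the Borel functionals
\begin{gather*}
z_t=s(x_t)-s(y),\qquad c_t=\int_0^t\eta^2(x_v)\,dv,\\
\ell_t=\liminf_{n\to\infty}\,n\int_0^{t\wedge\zeta}
\chf_{[y,y+1/n)}(x_v)\sigma^2(x_v)\,dv,\qquad
\tau_a=\inf\{t\ge0:\ell_t\ge a\}.
\end{gather*}
For a random path $X$ we denote $z,c,\ell$ by $Z,C,L$. We use the basic facts on
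semimartingale local times from \cite[Section VI.1]{RY}: Tanaka's formula, the
occupation times formula, and right-continuity in the space variable. They show
that if $X$ is a semimartingale on $[0,\zeta)$ with
$d\langle X\rangle=\sigma^2(X)\,dt$, then $L$ is its local time $L^y$, and
$s'(y)L$ is the local time of $Z$ at $0$. In that case $L$ is continuous and
grows only when $X=y$, so that $\tau_a<\zeta$ and $X_{\tau_a}=y$ on
$[\tau_a<\infty]$. Our $\tau_a$ is the $\tau^y_{a-}$ of \cite{Cetin}.

The equation to be studied is, for $t<\zeta$,
\begin{align}
X_t&=y+\int_0^t\sigma(X_v)\,dB_v+\int_0^tb(X_v)\,dv
+\int_0^{t\wedge\tau_\Gamma}\sigma^2(X_v)\frac{u_x(X_v,y)}{u(X_v,y)}\,dv
\label{e:SDE}\\
&\quad+\int_{t\wedge\tau_\Gamma}^t\sigma^2(X_v)
\left\{\frac{\theta\,\chf_{[X_v>y]}\,s'(X_v)}{s(X_v)-s(y)}
-\frac{(1-\theta)\chf_{[X_v<y]}\,s'(X_v)}{s(y)-s(X_v)}\right\}dv.\nonumber
\end{align}

\begin{definition}
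A solution with data $(\Gamma,\theta)$ is an adapted process $X$ with paths in
$\cC$, on a space with a filtration $(\cG_t)$ and a $(\cG_t)$-Brownian motion
$B$, that satisfies \eqref{e:SDE}. The Lebesgue integrals, including
$\int_0^t\sigma^2(X_v)\,dv$, must converge absolutely for $t<\zeta$. As usual for
random coefficients, the pair $(\Gamma,\theta)\in[0,\infty]\times\{0,1\}$ is
$\cG_0$-measurable, and so independent of $B$.
\end{definition}

To shorten \eqref{e:SDE}, set $k_t=0$ for $t\ge\zeta$ and, for $t<\zeta$,
\[
k_t(a,i)=\begin{cases}
h'(z_t)/h(z_t),&\ell_t<a,\\
\chf_{[(2i-1)z_t>0]}/z_t,&\ell_t\ge a.
\end{cases}
\]
With $K_t=k_t(\Gamma,\theta)$ evaluated along $X$, the equation reads
\begin{equation}\label{e:short}
dX_t=\sigma(X_t)\,dB_t+\{b(X_t)+\sigma^2(X_t)s'(X_t)K_t\}\,dt.
\end{equation}
Since $s'$ is locally absolutely continuous and $\frac12\sigma^2s''+bs'=0$ a.e.,
the It\^o--Tanaka formula turns this into
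\begin{equation}\label{e:Z}
dZ_t=\eta(X_t)\,dB_t+K_t\,dC_t .
\end{equation}

We need two more standard theorems. The first is that of Dambis, Dubins and
Schwarz \cite[Theorem V.1.7 and Exercise V.1.18]{RY}: if $M$ is a continuous
$(\cG_t)$-local martingale on $[0,\zeta)$ with $M_0=0$, then on an extension of
the space $M=W_{\langle M\rangle}$ on $[0,\zeta)$. Here $W$ is a Brownian motion
in a filtration whose initial $\sigma$-algebra contains $\cG_0$, so it is
independent of $\cG_0$. The second is that of Lusin and Souslin
\cite[Corollary 15.2]{Kechris}: an injective Borel map from a Borel subset of a
Polish space into a Polish space has a Borel image and a Borel inverse.

In Step 1 we find solutions of \eqref{e:SDE} inside the paths of \eqref{e:X}. In
Step 2 we show that every solution is a fixed function of its data and an
independent Brownian motion. The two steps do not depend on each other.

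\section{The unconditioned diffusion and Step 1}\label{s:step1}
\begin{proposition}\label{p:enl}
Let $X$ solve \eqref{e:X} on $(\Omega,\cF,(\cF_t),P)$. Put $\Gamma=L_\infty$ and
$\theta=\chf_{[X_\infty=r]}$, and let $(\cH_t)$ be the augmentation of
$\cF_t\vee\sigma(\Gamma,\theta)$.
\begin{enumerate}
\item $\Gamma$ is exponential with rate $\lambda$, $\theta$ has the Bernoulli law
$\Ber(\rho)$, and they are independent.
\item In the filtration $(\cH_t)$, $X$ is a solution with data $(\Gamma,\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The process $Z=\int\eta(X)\,dB$ is a local martingale with a finite nonzero
limit. Thus $L$ is eventually constant, and $\tau_\Gamma<\infty$. The three
weights $pZ^+$, $qZ^-$, $h(Z)$ are nonnegative, sum to $1$, and converge to
$\theta$, $1-\theta$, $0$. Define a random probability measure $\mu_t$ on
$\bbR_+\times\{0,1\}$ by
\begin{gather*}
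\mu_t(\varphi)=pZ_t^+\varphi(L_t,1)+qZ_t^-\varphi(L_t,0)+h(Z_t)\bar\varphi(L_t),\\
\bar\varphi(a)=\int_0^\infty\lambda e^{-\lambda v}
\{\rho\varphi(a+v,1)+(1-\rho)\varphi(a+v,0)\}\,dv.
\end{gather*}
Take $\varphi$ of class $C^1$ with compact support. Then
\[
\bar\varphi'=\lambda\bar\varphi
-\tfrac12s'(y)\{p\varphi(\cdot,1)+q\varphi(\cdot,0)\}.
\]
By Tanaka's formula, the finite variation parts of $Z^\pm$ and $h(Z)$ are
$\frac12s'(y)L$ and $-\lambda L$. As $dL$ is carried by $[Z=0]$, the last display
says exactly that the $dL$ terms in $d\mu_t(\varphi)$ cancel. What remains is
\begin{align}
d\mu_t(\varphi)&=\{p\chf_{[Z_t>0]}\varphi(L_t,1)-q\chf_{[Z_t<0]}\varphi(L_t,0)
+h'(Z_t)\bar\varphi(L_t)\}\,dZ_t\nonumber\\
&=\mu_t(\varphi k_t)\,\eta(X_t)\,dB_t.\label{e:mu}
\end{align}
The first line uses $\int\chf_{[Z=0]}\,dZ=0$, and the second is the definition of
$k_t$. So $\mu_t(\varphi)$ is a bounded martingale with limit
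$\varphi(\Gamma,\theta)$. That is, $\mu_t$ is the conditional law of
$(\Gamma,\theta)$ given $\cF_t$. Taking $t=0$ proves (1).

(2) The local martingale $1+\int h'(Z)\,dZ=h(Z)+\lambda L$ lies between $0$ and
$1+\lambda\Gamma\in L^2$. Hence $E\int_0^\infty h'(Z)^2\,dC<\infty$. Since $|h'|$
takes only the values $p$ and $q$, also $E\int_0^\infty|h'(Z)|\,dC<\infty$. Now
$E[\,|K_v|\mid\cF_v]=\mu_v(|k_v|)\le2|h'(Z_v)|$, and therefore
\begin{equation}\label{e:int}
E\int_0^t|K_v|\{1+\eta^2(X_v)\}\,dv<\infty,\qquad t<\infty.
\end{equation}
In particular $\beta_t=B_t-\int_0^tK_v\eta(X_v)\,dv$ is well defined and
integrable. For $t<t'$ and $F\in\cF_t$, \eqref{e:mu} gives
\begin{align*}
E[\chf_F\varphi(\Gamma,\theta)(B_{t'}-B_t)]
&=E\Big[\chf_F\int_t^{t'}d\langle\mu(\varphi),B\rangle_v\Big]
=E\Big[\chf_F\int_t^{t'}\mu_v(\varphi k_v)\eta(X_v)\,dv\Big]\\
&=E\Big[\chf_F\varphi(\Gamma,\theta)\int_t^{t'}K_v\eta(X_v)\,dv\Big].
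\end{align*}
By a monotone class argument and continuity, $\beta$ is an $(\cH_t)$-martingale.
Its quadratic variation is $t$, so it is an $(\cH_t)$-Brownian motion.

Substituting $dB=d\beta+K\eta(X)\,dt$ in \eqref{e:X} yields \eqref{e:short}. The
new drift is absolutely integrable on compact subsets of $[0,\zeta)$ by
\eqref{e:int}, as $\sigma^2s'=\eta^2/s'$. The integral $\int\sigma(X)\,dB$ is the
same in both filtrations, since this holds for simple integrands and is preserved
by dominated convergence.
\end{proof}

We now prescribe the total local time by dropping the beginning of the path.

\begin{proposition}\label{p:shift}
Let $g$ be a probability measure on $\bbR_+$. Adjoin to the space of Proposition
\ref{p:enl} an independent variable $A$ with law $g$, and include it in $\cH_0$.
Put
\[
Q=e^{\lambda A}\chf_{[\Gamma>A]}\cdot P,\qquad T=\tau_{(\Gamma-A)^+},\qquad
X'_t=X_{T+t}.
\]
Then $Q$ is a probability under which $(A,\theta)$ has law $g\otimes\Ber(\rho)$.
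Under $Q$ and in the filtration $(\cH_{T+t})$, $X'$ is a solution with data
$(A,\theta)$, and its total local time at $y$ is $A$.
\end{proposition}

\begin{proof}
The first claim follows from
$e^{\lambda a}P(\Gamma>a,\theta=i)=P(\theta=i)$. The density of $Q$ is
$\cH_0$-measurable, so $\beta$ is still a Brownian motion and \eqref{e:short}
still holds. The time $T\le\tau_\Gamma$ is a finite $(\cH_t)$-stopping time, with
$X_T=y$ and $L_T=\Gamma-A$, $Q$-a.s. The local time of $X'$ is thus
$L'_t=L_{T+t}-\Gamma+A$. Hence $L'_\infty=A$, and $L'_t<A$ if and only if
$L_{T+t}<\Gamma$. The latter shows that $k_t(A,\theta)$, evaluated along $X'$,
equals $K_{T+t}$. So $X'$ satisfies \eqref{e:short} with data $(A,\theta)$ and
Brownian motion $\beta_{T+t}-\beta_T$.
\end{proof}

\section{Monotone drifts and Step 2}\label{s:step2}
We begin with a version of \eqref{e:Z} that involves no probability.

\begin{definition}\label{d:driven}
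Let $w\in C(\bbR_+,\bbR)$, $a\in[0,\infty]$ and $i\in\{0,1\}$. A path $x\in\cC$
is driven by $(w,a,i)$ if the following hold, with $k=k(a,i)$.
\begin{enumerate}
\item[(a)] The function $t\mapsto\ell_t$ is finite and continuous.
\item[(b)] For $t<\zeta$, we have $c_t<\infty$, $\int_0^t|k_v|\,dc_v<\infty$ and
$z_t=w(c_t)+\int_0^tk_v\,dc_v$.
\item[(c)] $(2i-1)z_t>0$ for almost every $t$ with $\tau_a<t<\zeta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:det}
Let $x$ be driven by $(w,a,i)$ and $x'$ by $(w,a',i')$, where $a\le a'$. Then
$\tau_a(x)=\tau_a(x')$, and the paths agree up to this time. If $(a,i)=(a',i')$,
then $x=x'$.
\end{lemma}

\begin{proof}
Primes mark the functionals of $x'$. Since $\eta>0$ on $(l,r)$, the clock $c$ is
a homeomorphism of $[0,\zeta)$ onto $[0,c_\zeta)$. Let $\hat x,\hat z,\hat k$ be
$x,z,k$ composed with its inverse. Then
\[
\hat z_\xi=w(\xi)+\int_0^\xi\hat k_v\,dv,\qquad
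c^{-1}(\xi)=\int_0^\xi\frac{dv}{\eta^2(\hat x_v)},
\]
and similarly for $x'$. By the second identity, if $\hat z=\hat z'$ on $[0,S)$,
then the inverse clocks agree there, and $x=x'$ up to the time $c^{-1}(S-)$. By
the first, $D=\hat z-\hat z'$ satisfies
\[
D_\xi^2=2\int_0^\xi D_v(\hat k_v-\hat k'_v)\,dv,\qquad
\xi<c_\zeta\wedge c'_{\zeta'}.
\]

Let $\tau=\tau_a(x)$, $\tau'=\tau_a(x')$ and
$S=c_{\tau\wedge\zeta}\wedge c'_{\tau'\wedge\zeta'}$. On $[0,S)$ both drifts are
given by $h'/h$, so the integrand is nonpositive by \eqref{e:mono}, and $D=0$.
Thus $x=x'$ up to $T=\min\{\tau,\zeta,\tau',\zeta'\}$, including $T$ itself if it
is finite. If $T$ equals $\zeta$ or $\zeta'$, finite or not, then $x=x'$ and we
are done. Otherwise $T$ is finite and equals $\tau$ or $\tau'$. Then
$\ell_T=\ell'_T=a$ by (a), which forces $\tau=\tau'=T$.

Suppose in addition that $(a,i)=(a',i')$. Almost everywhere beyond $S$, condition
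(c) shows that $\hat z$ and $\hat z'$ are nonzero and have the same sign. The
integrand is then $-D^2/(\hat z\hat z')\le0$. So $D=0$ throughout, and $x=x'$ up
to $\zeta\wedge\zeta'$, hence everywhere.
\end{proof}

The quadruples $(w,a,i,x)$ such that $x$ is driven by $(w,a,i)$ form a Borel set.
Indeed, (a) and (b) can be tested at rational times ($\ell$ being monotone), and
(c) is the vanishing of an integral. By Lemma \ref{l:det}, the projection of this
set onto $(w,a,i)$ is injective. The Lusin--Souslin theorem shows that the
triples which drive a path form a Borel set, on which the driven path
\[
x=\Phi(w,a,i)
\]
is a Borel function. Off that set let $\Phi$ be the constant path $y$.

\begin{proposition}\label{p:rep}
Let $X$ be a solution with data $(\Gamma,\theta)$ in a filtration $(\cG_t)$. On
an extension of the space there is a Brownian motion $W$, independent of $\cG_0$,
such that $X$ is a.s.\ driven by $(W,\Gamma,\theta)$. In particular,
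\[
X=\Phi(W,\Gamma,\theta)\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Condition (a) holds because $L$ is the local time of $X$. Condition (b) is
\eqref{e:Z}, with $W$ the Dambis--Dubins--Schwarz Brownian motion of
$\int\eta(X)\,dB$, whose bracket is $C$.

For (c), work on $[\tau_\Gamma<\infty]$ and put
$V_t=(2\theta-1)Z_{\tau_\Gamma+t}$ for $t<\zeta-\tau_\Gamma$. By \eqref{e:Z},
\[
V_t=N_t+\int_0^t\chf_{[V_v>0]}\frac{d\langle V\rangle_v}{V_v},
\]
where $N$ is a continuous local martingale with $N_0=0$ and the integral is
finite. In terms of the local times $\Lambda^z$ of $V$, this integral equals
$\int_0^\infty\Lambda^z_t\,dz/z$. Right-continuity in $z$ then forces
$\Lambda^0_t=0$, and Tanaka's formula reduces to
\[
V_t^-=-\int_0^t\chf_{[V_v\le0]}\,dN_v .
\]
A nonnegative local martingale started at $0$ vanishes, and so does its bracket
$\int\chf_{[V_v\le0]}\,\eta^2(X_{\tau_\Gamma+v})\,dv$. As $\eta>0$, this is (c).
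\end{proof}

\begin{remark}
The one-sided indicators in \eqref{e:SDE} are what make (c) true. With the drift
$\chf_{[z\ne0]}/z$ instead, a $3$-dimensional Bessel process started at $0$ and
its negative would both be solutions (cf.\ \cite{Cherny}).
\end{remark}

\section{Main results and their proofs}\label{s:main}
Assumption \ref{a:X} is in force. Parts (1)--(3) below are
\cite[Theorem 5.1]{Cetin}, with the value $a=0$ included. Part (4) is a
by-product of the proof.

\begin{theorem}\label{t:main}
Let $g$ be a probability measure on $\bbR_+$, and recall that
$\rho=P^y(X_\infty=r)$.
\begin{enumerate}
\item Equation \eqref{e:SDE} has a solution in which $\Gamma$, $\theta$ and $B$
are independent, $\Gamma$ has law $g$, and $\theta$ has law $\Ber(\rho)$. The law
of $(X,\Gamma,\theta)$ is the same for all such solutions. Denote the law of $X$
by $P^{L,g}$, and by $P^{L,a}$ when $g=\delta_a$.
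\item For each Borel set $E\subset\cC$, the map $a\mapsto P^{L,a}(E)$ is Borel.
In every solution as in (1), $P^{L,a}$ is a regular conditional law of $X$ given
$\Gamma=a$. In particular,
\[
P^{L,g}=\int_{\bbR_+}g(da)\,P^{L,a}.
\]
\item In every such solution $L^y_\infty=\Gamma$ a.s. In particular,
$P^{L,a}(L^y_\infty=a)=1$ for all $a\ge0$.
\item For every $a\ge0$, $P^{L,a}$ is the law of
$(X_{\tau_{L_\infty-a}+t})_{t\ge0}$ under $P^y(\,\cdot\mid L_\infty>a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{p:shift} provides a solution. By Proposition \ref{p:rep}, any
solution equals $\Phi(W,\Gamma,\theta)$ with $W$ a Brownian motion independent of
$(\Gamma,\theta)$. This determines the law of $(X,\Gamma,\theta)$ and proves (1).
It also gives, with $\mathbb W$ the Wiener measure,
\[
P^{L,a}(E)=\rho\,\mathbb W\big(\Phi(\cdot,a,1)\in E\big)
+(1-\rho)\,\mathbb W\big(\Phi(\cdot,a,0)\in E\big),
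\]
so that (2) is Fubini's theorem. Statements (3) and (4) hold for the solution of
Proposition \ref{p:shift}, and hence in general by (1).
\end{proof}

\begin{corollary}\label{c:cond}
The family $(P^{L,a})$ is a regular conditional law of $P^y$ given
$L^y_\infty=a$. That is, for bounded Borel $F$ on $\cC$ and $f$ on $\bbR_+$,
\[
E^y[F(X)f(L^y_\infty)]
=\int_0^\infty E^{L,a}[F(X)]\,f(a)\,\lambda e^{-\lambda a}\,da .
\]
In particular, $P^{L,g}=P^y$ when $g$ is the exponential law with rate $\lambda$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main}(2) to the solution in Proposition \ref{p:enl}.
\end{proof}

\begin{remark}
In Proposition \ref{p:enl}, condition (c) gives $K=1/Z$ a.e.\ on
$(\tau_\Gamma,\zeta)$. Thus $\beta$ is adapted to the filtration enlarged by
$L^y_\infty$ alone, and is a Brownian motion there too. This is the decomposition
in \cite[Corollary 5.1]{Cetin}.
\end{remark}

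The two pieces in the path decomposition are the extreme cases of \eqref{e:SDE}.
For $\Gamma=\infty$ the equation becomes that of the \emph{recurrent transform},
\begin{equation}\label{e:Y}
dY_t=\sigma(Y_t)\,dB_t
+\Big\{b(Y_t)+\sigma^2(Y_t)\frac{u_x(Y_t,y)}{u(Y_t,y)}\Big\}dt,\qquad Y_0=y.
\end{equation}
It has a weak solution up to its lifetime by the Engelbert--Schmidt theorem,
because $u_x/u$ is locally bounded. A solution $R^i$ with data $(0,i)$ is the
\emph{Bessel-type motion} of \cite{Cetin} started at $y$, which lives above $y$
if $i=1$ and below $y$ if $i=0$. Whenever $\Ber(\rho)$ charges $i$, we obtain one
by conditioning the solution for $g=\delta_0$ on $[\theta=i]$. Proposition
\ref{p:rep} shows that the laws of $Y$ and $R^i$ are unique.

\begin{theorem}\label{t:decomp}
Let $\Gamma$ be exponential with rate $\lambda$, let $\theta$ have law
$\Ber(\rho)$, let $Y$ solve \eqref{e:Y}, and let $R^i$ be a Bessel-type motion
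for each possible value $i$ of $\theta$. Suppose that $\Gamma$, $\theta$, $Y$ and
the family $(R^i)$ are independent. Then $\tau=\tau_\Gamma(Y)$ is a.s.\ finite,
and the process
\[
\tilde X_t=\begin{cases}Y_t,&t\le\tau,\\ R^\theta_{t-\tau},&t>\tau,\end{cases}
\]
has law $P^y$.
\end{theorem}

\begin{proof}
Take $X,\Gamma,\theta$ from Proposition \ref{p:enl}, put
$G=\tau_\Gamma(X)<\infty$, and let $W$ be given by Proposition \ref{p:rep}.
Applied to $Y$, that proposition shows that $(w,\infty,0)$ drives a path for
$\mathbb W$-almost every $w$, and that $Y^*=\Phi(W,\infty,0)$ has the law of $Y$.
Note that $Y^*$ is independent of $(\Gamma,\theta)$. By Lemma \ref{l:det},
$\tau_\Gamma(Y^*)=G$ and $X=Y^*$ on $[0,G]$. Hence
$(\Gamma,\theta,G,X_{\cdot\wedge G})$ has the law of
$(\Gamma,\theta,\tau,Y_{\cdot\wedge\tau})$.

By Proposition \ref{p:shift} with $g=\delta_0$, for which $Q=P$, the process
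$X_{G+\cdot}$ is a solution with data $(0,\theta)$ in the filtration
$(\cH_{G+t})$. It therefore equals $\Phi(W',0,\theta)$ with $W'$ a Brownian
motion independent of $\cH_G$. So its conditional law given $\cH_G$ is the law of
$R^i$ on $[\theta=i]$, and $X$ has the law of $\tilde X$.
\end{proof}

Since $\Gamma$ is unbounded and independent of $Y$, the finiteness of $\tau$ also
shows that $Y$ accumulates infinite local time at $y$. Thus $Y$ has infinite
lifetime and is recurrent, although we never had to check this.

\section{Examples}\label{s:ex}
\subsection{Killed Brownian motion}
Let $X$ be a Brownian motion on $(-\infty,r)$ with $0<r<\infty$, and take $y=0$
and $s(x)=x$. Then $p=1/r$, $q=0$, $\lambda=1/(2r)$ and $\rho=1$. The conditioned
process solves
\[
dX_t=dB_t+\chf_{[X_t>0]}
\Big\{\frac{\chf_{[t\ge\tau_a]}}{X_t}-\frac{\chf_{[t<\tau_a]}}{r-X_t}\Big\}dt,
\qquad t<\zeta.
\]
Here $c_t=t\wedge\zeta$, so we may take $W=B$ in Proposition \ref{p:rep}. Every
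solution is then the function $\Phi(B,a,1)$ of its own Brownian motion, and
pathwise uniqueness holds.

\subsection{Brownian motion with drift}
Let $X_t=B_t+\nu t$ with $\nu>0$, and take $y=0$ and
$s(x)=(1-e^{-2\nu x})/(2\nu)$. Then $p=2\nu$, $q=0$, $\lambda=\nu$ and $\rho=1$.
The conditioned process has drift $-\nu\,\mathrm{sgn}(X_t)$ before $\tau_a$ and
drift $\nu\coth(\nu X_t)$ afterwards. By Theorem \ref{t:main}(4), it can be
sampled by taking a path of $B_t+\nu t$ whose total local time at $0$ exceeds
$a$, and starting it when exactly $a$ units remain.

\end{document}
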